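# A Second Control Group Can Replace Copula Stability: Counterfactual Distributions in Difference-in-Differences under Rank Mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changes-in-changes, and its extension to arbitrary outcomes through copula stability, assume that the dependence between the untreated outcome and group membership never changes. Permanent shocks and mean reversion violate this assumption. We show that a second control group can replace it. Suppose that the groups share unknown, time-varying, affiliated transitions and that the two controls are ordered by likelihood ratio. Repeated cross-sections then yield explicit bounds on the counterfactual distribution of the treated group. Under a Lipschitz condition on pre-treatment data, their width is of order $\sqrt\delta$, where $\delta$ is the largest one-period change in the copula of the controls. This order cannot be improved. If that copula moves continuously and is observed at all dates, the counterfactual is point identified, with no Lipschitz condition. The results cover continuous, discrete and mixed outcomes and are invariant to increasing transformations. We also give the model's sharp testable restriction, bounds on social welfare effects, and a finite-sample confidence band.

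## 1. Introduction

A minimum wage or a cap on working hours reshapes an outcome distribution and often places an atom in it. To evaluate the welfare effect of such a policy, one needs the whole distribution that the treated population would have had without it. The answer should not depend on whether the outcome is measured in levels or in logs (Roth and Sant'Anna, 2023).

The changes-in-changes (CiC) model of Athey and Imbens (2006) meets these requirements for continuous outcomes. Ghanem, Kédagni and Mourifié (2023), henceforth GKM, show that its content is *copula stability*: the copula between the untreated outcome and group membership is constant over time. They derive bounds from this assumption for any type of outcome.

Copula stability requires each group to keep the same distribution of ranks. Standard models of earnings dynamics do not have this property. Independent permanent shocks dilute an initial gap between groups. So does mean reversion after a group has been selected for its low outcomes. In either case the copula drifts and CiC is biased.

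This paper shows that the drift can be identified. One control group reveals how the scale of the outcome changes. A second reveals how much mixing of ranks takes place at each point of the distribution. If transitions are common to the groups and affiliated, these two pieces of information determine how any other group evolves, up to an error that vanishes as observation becomes frequent. No panel data are needed.

Our main result, Theorem 1, gives an explicit approximation to the counterfactual distribution with an observable error bound. It assumes no smoothness or time homogeneity of the transitions. Theorem 2 deduces point identification when the controls are observed at all dates. For Markov transitions it identifies the transition law itself. Theorem 3 gives the sharp testable restriction. Theorem 4 shows that the rate is optimal and that point identification fails without affiliation or without ordered controls.

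Section 2 presents the model and the identification results. Section 3 treats social welfare, and Section 4 treats censoring and sampling error. Proofs are in the Appendix.

### Related Literature

The closest papers are Athey and Imbens (2006) and GKM. Hounyo (2026) proves sharpness of the multi-period copula stability bounds for discrete outcomes and develops inference for them. He allows bounded departures from stability but does not identify them. Bonhomme and Sauder (2011) permit nonstationary shocks that are additive on a known scale. Callaway and Li (2019) and Ahn and Kasahara (2026) restrict individual dynamics and use panel data.

Additional controls have been used to detect or bracket bias (Rosenbaum, 1987; Hasegawa, Webster and Small, 2019), to form triple changes (Akbari and Kiyavash, 2024), and to build distributional synthetic controls (Gunsilius, 2023). Here the treated group need not be a combination of the controls. Moffitt (1993) estimates parametric Markov models from repeated cross-sections. Guan et al. (2024, 2025) identify time-homogeneous linear and gradient diffusions from their marginals.

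The idea behind the argument comes from mathematical finance. The likelihood ratio between the controls is a martingale in reverse time. Kellerer (1972) constructed Markov martingales with given marginals, and Dupire (1994) recovered a diffusion coefficient from marginals. Lowther (2008) proved that an almost-continuous strong Markov martingale is determined by its marginals. Theorem 2 is closely related to Lowther's theorem, although our proof does not use it. Our recursion is a rank-scale analogue of the implicit step of Andreasen and Huge (2011). To our knowledge, the identification strategy and the finite-date bound under affiliation alone are new.

## 2. Analytical Framework and Main Identification Results

There are three groups, $G\in\{a,b,1\}$, and dates $t=0,\dots,T$. Groups $a$ and $b$ are never treated. Group 1 is treated after date 0, with no anticipation. Let $Y_{t0}$ be the untreated potential outcome and $F_t^g$ its distribution in group $g$. We use one symbol for a distribution and its cdf. The researcher observes $F_0^1$ and all $F_t^a,F_t^b$. The target is $F_T^1$.

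Let $H_t=(F_t^a+F_t^b)/2$, with quantile function $Q_t$. With $\xi_t$ an independent uniform variable, define the randomized rank
$$U_t=(1-\xi_t)H_t(Y_{t0}-)+\xi_tH_t(Y_{t0}),$$
which is uniform in the equally weighted pool of controls. Put
$$C_t(u)=\tfrac12\,\mathbb P(U_t\le u\mid G=b),\qquad W_t(u)=\mathbb P(U_t\le u\mid G=1).$$
In the terminology of GKM, $C_t$ is the horizontal copula between the outcome and the control label, interpolated linearly across atoms. It is observed at every date. Its slope is $L_t\circ Q_t$, where
$$L_t=\frac{dF_t^b}{d(F_t^a+F_t^b)}\in[0,1].$$
We write $\|\cdot\|$ for the supremum norm.

### 2.1. Identifying Assumptions

For intervals, $I<I'$ means that every point of $I$ lies below every point of $I'$.

**Definition 1.** A distribution $\pi$ on $\mathbb R^2$ is *affiliated*, or totally positive of order two, if
$$\pi(I\times J)\,\pi(I'\times J')\ge \pi(I\times J')\,\pi(I'\times J)$$
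for all intervals $I<I'$ and $J<J'$.

**Assumption 1 (Common affiliated transitions).** For each $t=1,\dots,T$ there is a Markov kernel $K_t$ such that

1. $F_t^g=F_{t-1}^gK_t$ for $g\in\{a,b,1\}$;
2. the distribution $H_{t-1}(dy)K_t(y,dz)$ is affiliated.

The second condition holds, for instance, when $K_t$ has a monotone likelihood ratio. Assumption 1 is invariant to strictly increasing transformations of the outcome, which may differ by date. It restricts only cross-sectional distributions: individuals need not move according to $K_t$.

**Example 1 (Changes-in-changes).** Let $Y_{t0}=h_t(Z_t)$, where $h_t$ is strictly increasing and the law of $Z_t$ given $G$ is constant over time. Assumption 1 holds with the deterministic transition $h_t\circ h_{t-1}^{-1}$.

**Example 2 (Permanent and transitory shocks).** With $h_t$ and $Z_t$ as above, let
$$Y_{t0}=h_t(Z_t+R_1+\dots+R_t).$$
Here $Z_t$ may contain a fixed effect and a stationary transitory shock, both related to $G$ in any way. The permanent shocks $R_t$ are independent of each other and of $G$ and the process $Z$. They have log-concave densities that may vary with $t$. Assumption 1 holds with the transition $y\mapsto h_t(h_{t-1}^{-1}(y)+R_t)$. Individual outcomes are generally not Markov, and copula stability and parallel trends generally fail.

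**Example 3 (Selection on pre-treatment outcomes).** Let $Y_{t0}$ follow a diffusion or a birth-and-death process, and let $G$ depend on its history through date 0 and on independent noise. Such transitions are totally positive (Karlin and McGregor, 1959), so Assumption 1 holds. This covers ordered discrete outcomes and wages that spend positive time at a floor.

**Assumption 2 (Overlap).** $F_0^1$ is absolutely continuous with respect to $H_0$.

**Assumption 3 (Ordered controls).** $L_0$ is strictly increasing on a set of $H_0$-probability one.

Both assumptions concern observed pre-treatment distributions. Under Assumptions 1 and 2, $F_t^1\ll H_t$ at every date, and hence $F_t^1=W_t\circ H_t$. The *identified set* $\Theta$ consists of all distributions $F_0^1K_1\cdots K_T$ obtained from affiliated transitions that reproduce the controls.

### 2.2. Main Identification Result

A heuristic explains the construction. If ranks follow a smooth diffusion that preserves the uniform law, the rank cdf of every group solves $\partial_tW=\alpha\,W''$ for a common function $\alpha(t,u)\ge0$. CiC sets $\alpha=0$. The second control reveals $\alpha=\partial_tC/C''$, so that
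$$\partial_tW=\gamma\,\partial_tC,\qquad \gamma=W''/C''.$$
Thus the treated group's drift is a locally weighted copy of the controls' drift. With atoms and discrete dates these derivatives need not exist. The following construction does not require them.

An *input with tolerances* $(\eta,\varepsilon)$ consists of convex functions $\widehat C_0,\dots,\widehat C_T$ on $[0,1]$ with slopes in $[0,1]$, and a Lipschitz function $\phi:[0,1]\to\mathbb R$, such that
$$\max_t\|\widehat C_t-C_t\|<\eta,\qquad \|\widehat W_0-W_0\|\le\varepsilon,\qquad\text{where } \widehat W_0(u)=\int_0^u\phi\big(\widehat C_0'(s)\big)\,ds .$$
With population data and Assumptions 1–3, one can take $\widehat C_t=C_t$ and $\eta$ arbitrarily small. The function $\phi$ then approximates $dF_0^1/dH_0$ by $\phi(L_0)$. Section 4 uses other inputs.

Let $\lambda_t$ be the probability measure on $[0,1]$ whose cdf on $[0,1)$ is the right derivative of $\widehat C_t$. Let $\lambda_0^{-1}$ be the quantile function of $\lambda_0$. For a uniform variable $\xi$, set
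$$\gamma_0(s)=\mathbb E[\phi'(\xi)\mid\lambda_0^{-1}(\xi)=s],\qquad \mathcal I(\phi)=\operatorname{Var}\phi'(\xi).$$
Put $N_t=\widehat C_t-\widehat C_{t-1}+2\eta$. Define the weights recursively by
$$\gamma_t=\arg\min_{\gamma\in \mathcal H}\ \int_0^1N_t^2\,(\gamma')^2\,du+\int N_t\,(\gamma-\gamma_{t-1})^2\,d\lambda_{t-1},\tag{2.1}$$
where $\mathcal H$ is the space of absolutely continuous functions on $[0,1]$ with square-integrable derivative. Finally, let
$$\widehat W_t=\widehat W_0+\sum_{j=1}^t\gamma_jN_j,\qquad \delta_t=\|N_t\|,\qquad d_t=\int\gamma_{t-1}^2\,d\lambda_{t-1}-\int\gamma_t^2\,d\lambda_t .$$

**Theorem 1.** *Let Assumptions 1 and 2 hold, and fix an input with tolerances $(\eta,\varepsilon)$. Then $N_t>0$, problem (2.1) has a unique solution, $d_t\ge0$, and $\sum_td_t\le\mathcal I(\phi)$. For every $u\in[0,1]$,*
$$|W_T(u)-\widehat W_T(u)|\le r(u):=\varepsilon+4T\eta\|\phi'\|+\Big(6u(1-u)\sum_{t=1}^T\delta_td_t\Big)^{1/2}.$$
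*In particular, for every $y\in\mathbb R$,*
$$(\widehat W_T-r)(H_T(y))\le F_T^1(y)\le(\widehat W_T+r)(H_T(y)).$$

For population data, define
$$\delta=\max_t\|C_t-C_{t-1}\|,\qquad \varepsilon(\phi)=\sup_u\Big|W_0(u)-\int_0^u\phi(C_0'(s))\,ds\Big|.$$

**Corollary 1.** *Under Assumptions 1–3, $\inf_\phi\varepsilon(\phi)=0$. For all $F,\widetilde F\in\Theta$, all Lipschitz $\phi$ and all $y$,*
$$|F(y)-\widetilde F(y)|\le2\varepsilon(\phi)+2\sqrt{6\,\delta\,\mathcal I(\phi)\,H_T(y)\,(1-H_T(y))}.\tag{2.2}$$

The bound depends on the largest *one-period* change in the copula. It involves neither the cumulative change nor the number of dates. The copula can therefore drift far from its initial shape while the identified set stays small.

If $dF_0^1/dH_0$ is a Lipschitz function of $L_0$, the first term in (2.2) can be set to zero. This is always so for outcomes with finite support. The second term contains a product of two discrepancies. The factor $\delta$ vanishes when the controls satisfy copula stability. The factor $\mathcal I(\phi)$ vanishes when the treated group is a mixture of the controls, because $\phi$ is then affine.

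### 2.3. Point Identification

Suppose now that the controls are observed at every $t\in[0,\tau]$.

**Theorem 2.** *Let Assumption 1 hold between every pair of dates $s<t$, with kernel $K_{s,t}$. Let Assumptions 2 and 3 hold, and let $t\mapsto C_t(u)$ be continuous for each $u$.*

1. *The counterfactual $F_\tau^1$ is point identified. It is a uniform limit of the approximations in Theorem 1 along finite sets of dates.*
2. *If the kernels are also required to satisfy $K_{r,t}=K_{r,s}K_{s,t}$ for $r<s<t$, then $K_{0,\tau}(y,\cdot)$ is identified for $H_0$-almost every $y$.*

The theorem applies to any type of outcome. Its continuity condition holds, for example, if the control cdfs are continuous in $t$ in the supremum norm; see (A.6). When individuals do move according to $K_{s,t}$, part 2 recovers their mobility without linked records.

### 2.4. Testable Restriction

**Theorem 3.** *Under Assumptions 2 and 3, the observed distributions are compatible with Assumption 1 if and only if every $C_t$ is convex and*
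$$C_0\le C_1\le\dots\le C_T.$$

The controls must remain ordered, and they cannot become easier to tell apart. This restriction is checked on data from the treatment period itself. If earlier dates are available, Theorem 1 also gives a placebo test, since bounds started at an earlier date must contain $F_0^1$.

**Remark 1 (Diverging groups).** Suppose that the conditions of Theorem 2(2) hold in reverse time, with Assumptions 2 and 3 imposed at date $\tau$. Then the reverse kernel $K$ from $\tau$ to 0 is identified. The identified set is exactly $\{F\ll H_\tau:FK=F_0^1\}$, a singleton when $F\mapsto FK$ is injective.

### 2.5. Limits of the Identification Result

**Theorem 4.**

1. *There is a constant $c>0$ with the following property. For every sufficiently large even $m$, there is a design satisfying Assumptions 1–3 with $T=m^2$, $\delta=1/(4T)$, and $\varepsilon(\phi)=0$ for some $\phi$ with $\|\phi'\|\le6$, such that*
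$$\sup_{F,\widetilde F\in\Theta}\|F-\widetilde F\|\ge c\sqrt\delta .$$
2. *Theorem 2 fails if affiliation is weakened to stochastic monotonicity of the kernels.*
3. *Let $H_0$ be continuous, and let Assumption 3 fail under both labelings of the controls. Then there are control paths starting from $(F_0^a,F_0^b)$ and a distribution $F_0^1$ that satisfy the other conditions of Theorem 2, but for which $F_\tau^1$ is not identified.*

Part 3 includes the case $F_0^a=F_0^b$. One control group is therefore not enough.

### 2.6. Connection to Changes-in-Changes

For continuous outcomes, copula stability across the three groups says that $C_t$ and $W_t$ are constant in $t$. It implies Assumption 1, with the deterministic transition $Q_t\circ H_{t-1}$. With atoms the two assumptions are not nested, but copula stability is a special case of the latent version of Assumption 1 in Section 4.1.

Conversely, let Assumptions 1–3 hold with $\delta=0$. Taking $\eta\to0$ and then $\varepsilon(\phi)\to0$ in Theorem 1 gives $W_T=W_0$. For continuous outcomes this is the CiC formula
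$$F_T^1=F_0^1\circ Q_0\circ H_T .$$
Within our model, stability between the controls, which is observable, implies stability for the treated group.

To see what changes when the copula drifts, let $Y_{t0}=h_t(Z+B_t)$. Here $B$ is an independent Brownian motion and $Z\mid G=g\sim\mathcal N(m_g,1)$, with $m_a<m_b$. On the latent scale, the counterfactual is $\mathcal N(m_1,1+\tau)$. CiC based on control $a$ instead gives
$$\mathcal N\big(m_a+(m_1-m_a)\sqrt{1+\tau},\ 1+\tau\big).$$
More frequent observation does not reduce this bias. Theorem 2 recovers the correct distribution without knowledge of $h_t$ or of normality.

## 3. Policy-Relevant Parameters: Social Welfare Treatment Effects

Let $F^{\mathrm{obs}}$ be the treated group's observed distribution at the final date. Following GKM, take a weight function $0\le\omega\le\bar\omega$ and define
$$SW_\omega(F)=\int_0^1\omega(p)F^{-1}(p)\,dp,\qquad SWTT_\omega=SW_\omega(F^{\mathrm{obs}})-SW_\omega(F_T^1).$$
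The choice $\omega=1$ gives the average effect on the treated, and $\omega(p)=2(1-p)$ gives the Gini welfare effect. Assume that the relevant means are finite.

**Corollary 2.** *Under the conditions of Theorem 2, every $SWTT_\omega$ is point identified. With finitely many dates, if Assumptions 1–3 hold and $\varepsilon(\phi)=0$, its identified set has diameter at most*
$$2\bar\omega\sqrt{6\,\delta\,\mathcal I(\phi)}\int\sqrt{H_T(y)(1-H_T(y))}\,dy .$$

The bound follows from (2.2) and $|SW_\omega(F)-SW_\omega(\widetilde F)|\le\bar\omega\int|F-\widetilde F|\,dy$.

## 4. Censoring and Sampling Error

### 4.1. Censored Outcomes

An atom may hide differences among the individuals in it. To allow for this, let Assumptions 1–3 hold for a latent variable $X_t$, and let $Y_{t0}=h_t(X_t)$ with $h_t$ unknown and nondecreasing. Write $C_t^Y,W_0^Y,H_t^Y$ for the objects computed from $Y$. Let $\ell_t$ be the slope of $C_t^Y$, with $\ell_t(0-)=0$ and $\ell_t(1+)=1$.

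**Corollary 3.** *Take $\widehat C_t=C_t^Y$, any Lipschitz $\phi$, and*
$$\eta>\sup\tfrac14(u_2-u_1)\big(\ell_t(u_2+)-\ell_t(u_1-)\big),$$
$$\varepsilon=\|\widehat W_0-W_0^Y\|+\sup_y\mathbb P(Y_{00}=y\mid G=1).$$
*The first supremum runs over dates and over the rank intervals $(u_1,u_2)$ of the atoms of $H_t^Y$, and is zero if there are none. Then the bounds of Theorem 1, evaluated at $H_T^Y(y)$, contain the counterfactual cdf of $Y_{T0}$.*

As in GKM, censoring can prevent point identification. The tolerances bound the resulting loss from observables.

### 4.2. A Finite-Sample Confidence Band

Suppose that each of the $2T+3$ observed distributions is estimated from at least $n$ i.i.d. draws. The samples may be dependent on one another. Tildes denote empirical counterparts. For a cdf $F$ and $x\in[0,1]$, write $F(y,x)=(1-x)F(y-)+xF(y)$. Let
$$\zeta=\sqrt{\frac{\log((4T+6)/\alpha)}{2n}}.$$
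Let $\widehat C_t$ be the greatest convex minorant of $\widetilde C_t$. Choose any Lipschitz $\phi$, possibly using the data, and set
$$\eta=\zeta,\qquad \varepsilon=\sup_{y,x}\big|\widetilde F_0^1(y,x)-\widehat W_0(\widetilde H_0(y,x))\big|+(1+\|\phi\|)\zeta .$$

**Corollary 4.** *Under Assumptions 1–3, with probability at least $1-\alpha$, all $N_t$ are positive and*
$$(\widehat W_T-r)(u_-(y))\le F_T^1(y)\le(\widehat W_T+r)(u_+(y))\quad\text{for all }y,$$
*where $u_\pm(y)$ is $\widetilde H_T(y)\pm\zeta$ truncated to $[0,1]$.*

## 5. Conclusion

Scale-invariant difference-in-differences does not require the groups to keep their relative positions. Under common affiliated transitions, two ordered controls reveal how those positions change. They point identify the counterfactual distribution under continuous observation, and bound it at the optimal worst-case rate otherwise.

Two questions remain open. The finite-date bounds are outer bounds, and we have not characterized the exact endpoints of $\Theta$ for each design. The confidence band is conservative, and we make no claim about its statistical efficiency.

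## Appendix A. Proofs of the Main Results

### A.1. Auxiliary Results

To *redraw* a uniform variable on an interval means to replace it, whenever it falls in that interval, by an independent uniform draw from the interval.

**Lemma A.1.** *Affiliation is preserved when a coordinate is (i) transformed by a nondecreasing map, (ii) replaced by its randomized rank, or (iii) if uniform, redrawn on an interval.*

*Proof.* Part (i) holds because preimages of ordered intervals are ordered intervals.

For (ii), let $\pi$ be the original law and fix $J<J'$. Put
$$D(A,A')=\pi(A\times J)\pi(A'\times J')-\pi(A\times J')\pi(A'\times J).$$
Let $p_I(y)$ be the probability that the randomized rank of $y$ lies in $I$. For $I<I'$, we must show that
$$\int_0^1\!\!\int_0^1D(\{p_I>c\},\{p_{I'}>c'\})\,dc\,dc'\ge0 .$$
The two level sets are intervals, and every point of the first is at most every point of the second. They therefore share at most one point. Since $D$ is additive in each argument and $D(\{y\},\{y\})=0$, the integrand is nonnegative.

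For (iii), map the interval to its midpoint and then take the randomized rank. ∎

For the next two lemmas, let $\pi$ be an affiliated law on $[0,1]^2$ with uniform marginals and cdf $\Pi$. Define
$$k(s,u)=\min(s,u)-\Pi(s,u),\qquad \rho(x,u)=k(x,u)/k(x,x),$$
with $0/0=0$. The function $k$ is continuous and nonnegative, and it vanishes on the boundary of the square.

**Lemma A.2.**

1. *If $x$ lies between $s$ and $u$, then*
$$k(s,u)\le k(x,u),\qquad k(s,u)\le k(s,x)\rho(x,u).\tag{A.1}$$
*For all $x\ne u$,*
$$\rho(x,u)\le\min\{1,\ k(u,u)/|u-x|\}.\tag{A.2}$$
2. *There is a Markov operator $P$ on $[0,1]$ such that*
$$PX(u)=X(u)+\int k(s,u)\,X''(ds)\tag{A.3}$$
*whenever $X$ is continuous and $X''$ is a finite signed measure on $(0,1)$. If $X$ is absolutely continuous and $X(0)=0$, then*
$$PX(u)=\int X'(s)\mathbf 1\{v\le u\}\,\pi(ds,dv).\tag{A.4}$$
*If $X$ is convex and Lipschitz, then $PX$ is convex and $PX\ge X$.*

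*Proof.* For part 1, reflecting both coordinates reduces the claims to the case $s\le x\le u$. Let $M(s,u)=\pi([0,s]\times(u,1])$, which equals $k(s,u)$ when $s\le u$. Monotonicity of $M$ gives $k(s,u)\le k(x,u)\le k(x,x)$.

For $s\le s'$ and $u\le u'$, apply Definition 1 to $[0,s]<(s,s']$ and $(u,u']<(u',1]$. After expanding the products, this gives
$$M(s,u')M(s',u)\le M(s,u)M(s',u').$$
Two special cases are
$$M(s,u)M(x,x)\le M(s,x)M(x,u),\qquad M(x,u)M(u,x)\le M(x,x)M(u,u).$$
The first yields (A.1). The second yields (A.2), because $M(u,x)\ge u-x$.

For part 2, Definition 1 with $J=[0,u]$ and $J'=(u,1]$ shows that $\Pi$ is concave in $s$. By symmetry it is concave in $u$. Define a probability measure $\mu_u$ on $[0,1]$ by $\mu_u((s,1])=\partial_s^+\Pi(s,u)$ for $s\in[0,1)$. Set $PX(u)=\int X\,d\mu_u$. For absolutely continuous $X$,
$$PX(u)=X(0)+\int_0^1X'(s)\,\partial_s\Pi(s,u)\,ds=X(u)-\int_0^1X'(s)\,\partial_sk(s,u)\,ds .$$
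The first expression gives (A.4), and integrating the second by parts gives (A.3). For convex Lipschitz $X$, equation (A.3) shows that $PX\ge X$. It can also be written as
$$PX(u)=X(0)+X'(0+)u+\int\big(u-\Pi(s,u)\big)X''(ds),$$
which is convex in $u$. ∎

The next inequality is the main step. Its proof expands a square over ordered pairs, a standard device for Hardy inequalities.

**Lemma A.3.** *Let $\lambda$ and $\nu$ be probability measures on $[0,1]$. Let $N$ be continuous, with*
$$\int k(s,u)\,\lambda(ds)\le N(u)\le\bar\delta\quad\text{for all }u.$$
*Put $B=\iint k\,d\nu\,d\nu$. Then, for bounded Borel $g$ and $\gamma\in\mathcal H$,*
$$\Big|\iint k(s,u)\big(g(s)-\gamma(u)\big)\lambda(ds)\nu(du)\Big|^2\le6\bar\delta B\Big(\int(g-\gamma)^2d\lambda+2\int_0^1N(\gamma')^2du\Big).$$

*Proof.* Both sides are weakly continuous in $\nu$, so we may assume that $\nu$ has no atoms. Write $B=B_++B_-$, where $B_+$ and $B_-$ are the integrals of $k(u,u')$ over $u<u'$ and $u>u'$. Put
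$$E_1^2=\int(g-\gamma)^2d\lambda,\qquad E_2^2=\int_0^1N(\gamma')^2du .$$
We split $g(s)-\gamma(u)$ into $g(s)-\gamma(s)$ and $\gamma(s)-\gamma(u)$.

*First term.* Let $V_+(s)=\int_{u>s}k(s,u)\nu(du)$, and define $V_-$ in the same way over $u<s$. By the first inequality in (A.1),
$$V_+(s)^2\le2\iint_{s<u<u'}k(s,u)k(u,u')\,\nu(du)\nu(du').$$
Integrating in $s$ gives $\int V_+^2d\lambda\le2\bar\delta B_+$. Likewise $\int V_-^2d\lambda\le2\bar\delta B_-$, so $\int(V_++V_-)^2d\lambda\le4\bar\delta B$. By Cauchy–Schwarz, the first term is at most $2\sqrt{\bar\delta B}\,E_1$ in absolute value.

*Second term.* Let
$$S_+(x)=\int_{u>x}\rho(x,u)\,\nu(du),\qquad A_+(x)=\int_{s<x}k(s,x)\,\lambda(ds).$$
Define $S_-$ and $A_-$ by reversing the inequalities. Then $A_++A_-\le N\le\bar\delta$. Bound $|\gamma(s)-\gamma(u)|$ by the integral of $|\gamma'(x)|$ between $s$ and $u$, and apply the second inequality in (A.1). The second term is then at most
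$$\int_0^1|\gamma'|\,(A_+S_++A_-S_-)\,dx\le E_2\Big(\bar\delta\int_0^1(S_+^2+S_-^2)\,dx\Big)^{1/2}$$
in absolute value.

For $x<u<u'$, (A.1) gives $\rho(x,u')\le\rho(x,u)\rho(u,u')$. By (A.2), $\int_0^u\rho(x,u)^2dx\le2k(u,u)$. Therefore
$$\int_0^1S_+^2\,dx\le2\iint_{u<u'}2k(u,u)\rho(u,u')\,\nu(du)\nu(du')=4B_+ .$$
The same argument gives $\int S_-^2\le4B_-$. Hence the second term is at most $2\sqrt{\bar\delta B}\,E_2$.

The lemma follows from $(E_1+E_2)^2\le\frac32(E_1^2+2E_2^2)$. ∎

### A.2. Proof of Theorem 1

**Step 1: Evolution of ranks.** Draw $(Y,Z)$ from $H_{t-1}(dy)K_t(y,dz)$, and let $\pi_t$ be the law of the two randomized ranks. It has uniform marginals and is affiliated by Lemma A.1. Let $k_t$ and $P_t$ be the associated objects in Lemma A.2.

Starting instead from $F_{t-1}^g$ multiplies the joint law by $f(Y)$, where $f=dF_{t-1}^g/dH_{t-1}$. The ranks then have law $f(Q_{t-1}(s))\,\pi_t(ds,dv)$. By (A.4),
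$$C_t=P_tC_{t-1},\qquad W_t=P_tW_{t-1}.$$
Put $M_t(u)=\int k_t(s,u)\lambda_{t-1}(ds)$. By (A.3), $M_t=P_t\widehat C_{t-1}-\widehat C_{t-1}$. Thus
$$N_t-M_t=2\eta+(\widehat C_t-C_t)-P_t(\widehat C_{t-1}-C_{t-1})\in(0,4\eta).$$
In particular, the Lipschitz function $N_t$ is bounded away from zero.

**Step 2: Properties of the recursion.** The objective in (2.1) is a continuous, coercive, strictly convex quadratic on $\mathcal H$, so it has a unique minimizer. If $|\gamma_{t-1}|\le\|\phi'\|$, truncating $\gamma$ at $\pm\|\phi'\|$ does not increase the objective. By induction, $\|\gamma_t\|\le\|\phi'\|$.

Abbreviate $N=N_t$, $g=\gamma_{t-1}$, $\gamma=\gamma_t$, $\lambda=\lambda_{t-1}$ and $\lambda_+=\lambda_t$. For $f\in\mathcal H$, the first-order condition in the direction $f/N$ is
$$\int_0^1(N\gamma'f'-N'\gamma'f)\,du+\int(\gamma-g)f\,d\lambda=0 .$$
Integration by parts gives $\int h\,d(\lambda_+-\lambda)=-\int_0^1h'N'\,du$ for $h\in\mathcal H$. Taking $h=\gamma f$ and combining the two identities, we obtain
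$$\int f\gamma\,d\lambda_+-\int fg\,d\lambda=-\int_0^1f'\,(\gamma N)'\,du .\tag{A.5}$$

We use (A.5) in three ways.

First, test functions supported in $(0,1)$ give $(\gamma N)''=\gamma\lambda_+-g\lambda$ there. The definition of $\gamma_0$ gives $\widehat W_0''=\gamma_0\lambda_0$. Hence $\widehat W_t''=\gamma_t\lambda_t$ on $(0,1)$ for all $t$.

Second, take $f=\gamma$ and use integration by parts with $h=\gamma^2$. This gives
$$d_t=\int(g-\gamma)^2d\lambda+2\int_0^1N(\gamma')^2du\ge0 .$$

Third, $f=1$ shows that $\int\gamma_t\,d\lambda_t$ does not depend on $t$. By Jensen's inequality, and because $\gamma_0$ is a conditional expectation of $\phi'(\xi)$,
$$\sum_td_t\le\int\gamma_0^2\,d\lambda_0-\Big(\int\gamma_0\,d\lambda_0\Big)^2\le\mathcal I(\phi).$$

**Step 3: Error at one date.** Let $e_t=P_t\widehat W_{t-1}-\widehat W_t$. By (A.3) and Step 2,
$$e_t(v)=\int k_t(s,v)\big(\gamma_{t-1}(s)-\gamma_t(v)\big)\lambda_{t-1}(ds)-\gamma_t(v)\,(N_t-M_t)(v).$$
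Step 1 and Lemma A.3 now give, for every probability measure $\nu$ on $[0,1]$,
$$\Big|\int e_t\,d\nu\Big|\le\Big(6\,\delta_td_t\iint k_t\,d\nu\,d\nu\Big)^{1/2}+4\eta\|\phi'\| .$$

**Step 4: Summation over dates.** Fix $u$. Let $\nu_T$ be the point mass at $u$, and let $\nu_{t-1}=\nu_tP_t$. Since $W_t-\widehat W_t=P_t(W_{t-1}-\widehat W_{t-1})+e_t$,
$$W_T(u)-\widehat W_T(u)=\int(W_0-\widehat W_0)\,d\nu_0+\sum_{t=1}^T\int e_t\,d\nu_t .$$
Put $B_t=\iint k_t\,d\nu_t\,d\nu_t$. By Step 3 and Cauchy–Schwarz, it remains to prove that $\sum_tB_t\le u(1-u)$.

Let $\Gamma(\nu,\nu')=\frac12\iint|x-v|\,\nu(dx)\nu'(dv)$. For $X=\frac12|\cdot-x|$, equation (A.3) gives $P_tX-X=k_t(x,\cdot)\ge0$. Applying this to one argument at a time,
$$\Gamma(\nu_{t-1},\nu_{t-1})\ge\Gamma(\nu_{t-1},\nu_t)=\Gamma(\nu_t,\nu_t)+B_t .$$
Thus $\sum_tB_t\le\Gamma(\nu_0,\nu_0)$. Each $P_t$ fixes affine functions, so $\nu_0$ has mean $u$. Since $|x-v|\le x(1-v)+v(1-x)$ on $[0,1]^2$, we conclude that $\Gamma(\nu_0,\nu_0)\le u(1-u)$. ∎

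### A.3. Proofs of Corollary 1 and Theorem 2

*Corollary 1.* Assumption 3 makes $C_0$ convex. By Step 1 and Lemma A.2, every $C_t$ is convex. We may therefore take $\widehat C_t=C_t$, $\varepsilon=\varepsilon(\phi)$ and any $\eta>0$. Then $\delta_t\le\delta+2\eta$. The functions $\widehat W_T$ and $r$ depend only on observables, so the bounds apply to every member of $\Theta$. Letting $\eta\to0$ gives (2.2).

Since $L_0$ is strictly increasing on a set of full measure, $dF_0^1/dH_0=\psi(L_0)$ for a Borel function $\psi$. Moreover,
$$\varepsilon(\phi)\le\int|\phi-\psi|(L_0)\,dH_0 .$$
Lipschitz functions are dense in $L^1$ of the law of $L_0$, so the infimum is zero. ∎

*Theorem 2.* The functions $C_t$ are 1-Lipschitz. Pointwise continuity in $t$ therefore implies uniform continuity in the supremum norm. Given $e>0$, first choose $\phi$ with $\varepsilon(\phi)<e$. Next choose a finite partition of $[0,\tau]$ with $\frac32\delta\,\mathcal I(\phi)<e^2$. For small enough $\eta$, Theorem 1 gives a function of observables that is within $3e$ of $F_\tau^1$. This proves part 1.

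For part 2, let $A$ be a Borel set with $H_0(A)>0$. Apply part 1 to a fictitious treated group with distributions $H_0(\cdot\mid A)K_{0,t}$. This identifies $\int_AK_{0,\tau}(y,\cdot)\,H_0(dy)$ for every such $A$, and hence identifies the kernel almost everywhere. ∎

### A.4. Proof of Theorem 3

Necessity follows from the convexity of $C_0$, the identity $C_t=P_tC_{t-1}$ and Lemma A.2.

For sufficiency we adapt the construction of Chacon and Walsh (1976). Fix $t$, and let $l_1,l_2,\dots$ be supporting lines of $C_t$ at the rational points of $(0,1)$. Put $X_0=C_{t-1}$ and $X_i=\max(X_{i-1},l_i)$. Then $X_i\uparrow C_t$. All these functions agree at 0 and 1. Thus $X_i$ is obtained by replacing $X_{i-1}$ with its chord on an interval $J_i$, which may be empty.

Start from a uniform $U$, set $V_0=U$, and obtain $V_i$ by redrawing $V_{i-1}$ on $J_i$. By Lemma A.1, $(U,V_i)$ is affiliated with uniform marginals. By (A.4), its operator maps $C_{t-1}$ to $X_i$.

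Take a weakly convergent subsequence, with limit $(U,V)$. Rectangles are continuity sets, so the limit is affiliated. The joint cdfs converge uniformly, so by (A.3) the limiting operator maps $C_{t-1}$ to $C_t$.

Let $K_t$ be the conditional law of $Q_t(V)$ given $Q_{t-1}(U)$. The joint law of this pair is affiliated, and $H_{t-1}K_t=H_t$. By (A.4),
$$(F_{t-1}^bK_t)(y)=2\,\mathbb E\big[C_{t-1}'(U)\mathbf 1\{V\le H_t(y)\}\big]=2C_t(H_t(y))=F_t^b(y).$$
Subtraction gives the same identity for group $a$. Define the unobserved distributions by $F_t^1=F_{t-1}^1K_t$. ∎

### A.5. Proof of Theorem 4

*Part 1.* We use two opposite sweeps, in the spirit of Saul'yev's (1964) difference schemes. Let $\sigma=1/m$ and $u_i=i\sigma$. Put
$$v(u)=u(1-u),\qquad v_i=v(u_i),\qquad p(u)=v(u)(1-2u).$$
The outcome is the index of the grid cell containing the rank. Let $C_t$ and $W_0$ be piecewise linear, with
$$C_t(u_i)=\tfrac12u_i-c_tv_i,\qquad c_t=\tfrac12(1-2\sigma^2)^t,\qquad W_0(u_i)=u_i+p(u_i).$$
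The function $W_0$ is a cdf because $p'\ge-1/2$. On each cell $L_0$ equals the cell's midpoint, so Assumptions 2 and 3 hold. Also, $\delta=\sigma^2/4$. We have $\varepsilon(\phi)=0$ for a piecewise linear $\phi$ with slopes $p''(u_i)\in[-6,6]$.

A *move* at node $i$ with parameter $\beta\in[0,1]$ redraws the rank on $(u_i-\beta\sigma,u_i+\beta\sigma)$ and then on each of the two adjacent cells. Moves preserve affiliation by Lemma A.1. For a piecewise linear rank cdf with nodal values $X_j$, a move changes only $X_i$, adding
$$\tfrac\beta2\nabla^2X_i,\qquad \nabla^2X_i=X_{i-1}-2X_i+X_{i+1}.$$

In the first model, each period consists of moves at $i=1,\dots,m-1$, in that order, with $\beta_i=2v_i/(1+v_{i-1})\le\frac12$. Write the resulting increment at node $i$ as $\sigma^2v_iz_i$. In terms of the values $X$ at the start of the period,
$$(1+v_{i-1})z_i=\sigma^{-2}\nabla^2X_i+v_{i-1}z_{i-1}.$$
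For $X=C_{t-1}$, the solution is $z_i=2c_{t-1}$, so the sweep produces $C_t$. The second model uses the mirror-image sweep, which produces the same $C_t$.

Now let $X$ be a polynomial, evaluated at the nodes. The values $(X''-\sigma vX''')(u_i)$ satisfy the recursion up to $O(\sigma^2)$. Since $v_{i-1}/(1+v_{i-1})\le1/5$, they differ from $z_i$ by $O(\sigma^2)$. The two sweeps therefore act at the nodes as
$$X\mapsto X+\sigma^2v\,(X''\mp\sigma vX''')+O(\sigma^4),$$
uniformly over polynomials of degree at most four with bounded coefficients.

Note that $vp''=-6p$ and $p'''=12$. Define $Z(\theta,u)=A(\theta)v(u)^2+D(\theta)v(u)$, where
$$A(\theta)=2(e^{-6\theta}-e^{-12\theta}),\qquad D'=2A-2D,\qquad D(0)=0 .$$
Since $v(v^2)''=2v-12v^2$ and $vv''=-2v$, we have
$$\partial_\theta Z=vZ''+12e^{-6\theta}v^2,\qquad Z(0,\cdot)=0,\qquad Z(1,\tfrac12)>0 .$$
It follows that
$$u+e^{-6\theta}p(u)\mp\sigma Z(\theta,u),\qquad \theta=t\sigma^2,$$
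follows the respective sweep with an error of $O(\sigma^4)$ per period. Sweeps are contractions in the supremum norm, so the total error after $T=\sigma^{-2}$ periods is $O(\sigma^2)$. The two values of $W_T(1/2)$ thus differ by $2\sigma Z(1,\frac12)+O(\sigma^2)$. Since $1/2$ is a node and $\sigma=2\sqrt\delta$, part 1 follows.

*Part 2.* Let the initial densities of groups $a$, $b$ and 1 on $[0,1]$ be $2(1-u)$, $2u$ and $1+p'(u)$. Consider two Markov processes. The first is the diffusion with generator $f\mapsto\frac12(vf')'$. The second jumps at rate one to an independent uniform point. Both are stochastically monotone and reversible with respect to the uniform law.

Under both processes, $2u-1$ decays at rate $e^{-t}$, so the control distributions coincide at all dates. The function $p'$ decays at rate $e^{-3t}$ under the first and at rate $e^{-t}$ under the second. The counterfactuals therefore differ.

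*Part 3.* The function $C_0$ is neither strictly convex nor strictly concave. Its second divided difference is continuous on the connected set of ordered triples, so it vanishes at some $x_1<x_2<x_3$. The corresponding three points of its graph are collinear.

Take $\tau=1$, and let the outcome at every date be $Q_0$ applied to the rank. In the first model, $K_{s,t}$ redraws the rank on each of
$$\big(x_1,\ x_1+t(x_2-x_1)\big)\qquad\text{and}\qquad\big(x_2,\ x_2+t(x_3-x_2)\big).$$
The second model is identical for $t<1$, but $K_{s,1}$ redraws on $(x_1,x_3)$.

Both families are affiliated. They satisfy the composition rule because the intervals are nested over time. By collinearity, they generate the same continuous path $C_t$. A treated group whose initial rank is uniform on $(x_1,x_2)$ keeps that distribution in the first model. In the second it ends uniform on $(x_1,x_3)$. ∎

### A.6. Proofs of Corollaries 3 and 4

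*Corollary 3.* The function $C_t^Y$ is obtained from the convex latent copula $C_t^X$ by taking chords over the rank intervals of the atoms of $H_t^Y$. It is therefore convex. On such an interval $(u_1,u_2)$, the slope of $C_t^X$ lies between $\ell_t(u_1-)$ and $\ell_t(u_2+)$. A convex function differs from its chord by at most one quarter of the interval's length times the range of its slope. Hence $\|C_t^Y-C_t^X\|<\eta$.

Similarly, $W_0^Y$ is obtained from $W_0^X$ by taking chords. The two differ by at most the largest treated atom. We thus have a valid input for the latent model. Finally, the counterfactual cdf of $Y_{T0}$ is $W_T^X\circ H_T^Y$. ∎

*Corollary 4.* Massart (1990) gives $\mathbb P(\|\widetilde F-F\|>\zeta)\le2e^{-2n\zeta^2}$ for any distribution $F$. With probability at least $1-\alpha$, all $2T+3$ empirical cdfs are therefore within $\zeta$ of their targets. We work on this event.

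We have $C_t(H_t(y,x))=\frac12F_t^b(y,x)$, and the same identity holds for the empirical objects. Put $\Delta_g=\widetilde F_t^g(y,x)-F_t^g(y,x)$. Since $C_t$ has slopes in $[0,1]$,
$$(\widetilde C_t-C_t)(\widetilde H_t(y,x))=\tfrac12\big((1-\theta)\Delta_b-\theta\Delta_a\big)$$
for some $\theta\in[0,1]$. Every point of $(0,1)$ has the form $\widetilde H_t(y,x)$, so
$$\|\widetilde C_t-C_t\|\le\tfrac12\max_{g\in\{a,b\}}\|\widetilde F_t^g-F_t^g\|.\tag{A.6}$$
This inequality holds for any two pairs of cdfs.

The function $C_t-\zeta/2$ is a convex minorant of $\widetilde C_t$. Hence
$$C_t-\zeta/2\le\widehat C_t\le\widetilde C_t\le C_t+\zeta/2 .$$
Next, $W_0(H_0(y,x))=F_0^1(y,x)$, and $\widehat W_0$ is $\|\phi\|$-Lipschitz. The triangle inequality gives $\|\widehat W_0-W_0\|\le\varepsilon$, so Theorem 1 applies. The band follows because $W_T$ is nondecreasing and $u_-(y)\le H_T(y)\le u_+(y)$. ∎
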